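\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}}
\allowdisplaybreaks

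\begin{document}

\title{\small\textbf{STRONG-VISCOSITY SOLUTIONS:\\ A SHORT PROOF OF EXISTENCE AND UNIQUENESS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Cosso and Russo on existence and uniqueness of strong-viscosity solutions to semilinear parabolic path-dependent PDEs. One stability statement yields uniqueness and every estimate needed on the approximating solutions. One pair of linear contractions reduces all the coefficients to finite dimension. The resulting existence theorem contains the three original ones, and applies to all continuous data satisfying the standing Lipschitz and growth conditions. In the Markovian case, we also reprove the comparison principle and derive the probabilistic representation of supersolutions from an interpolation inequality.
\end{abstract}

\section{Introduction}

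Since the work of Pardoux and Peng \cite{PP90,PP92}, Markovian backward stochastic differential equations (BSDEs) have been known to represent solutions of semilinear parabolic PDEs. When the data depend on the past, the corresponding equation is a path-dependent PDE, written with the derivatives of functional It\^o calculus \cite{Dupire,CF,CR16}. Smooth solutions exist for smooth data \cite{PW,CR16}, but not in general, and several weaker notions have been proposed, see for instance \cite{EKTZ,BLT,CR22}. Cosso and Russo \cite{CR19} call \emph{strong-viscosity solution} a limit of smooth solutions of perturbed equations.

The purpose of this note is to simplify the proof of their main result: the path-dependent equation has exactly one strong-viscosity solution, and it is given by the BSDE. This is Theorem 3.10 together with Theorems 3.12, 3.14 and 3.16 of \cite{CR19}; numbers refer to the version of December 2017. We also treat their Markovian representation theorem and comparison principle (Theorem 2.10 and Corollary 2.11 there).

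As far as we know, the proof in \cite{CR19} is the only one in this generality. It derives uniqueness from a variant of Peng's monotonic limit theorem \cite{Peng}. For existence, the terminal condition is approximated by Fej\'er sums, corrected at an endpoint and then mollified. The other coefficients go through a separate polygonal scheme. The successive limits are merged by compactness and diagonal arguments. The first of these schemes is reused in \cite{CR22}, and related approximations serve other notions of solution in \cite{CGRR,BLT}.

We keep the strategy of \cite{CR16,CR19}, which is to approximate the data by cylindrical ones and solve a finite dimensional PDE. Polygonal interpolation of smoothed values, and the use of BSDE stability, also come from \cite{CR19} (Theorem 3.16 and Lemma 3.11). The simplifications are the following.
\begin{itemize}
\item We prove stability with a \emph{moving initial point} (Proposition \ref{P:stab}). This gives uniqueness, comparison, and the convergence and equicontinuity of the approximating solutions at once. No limit theorem of Peng's type is involved.
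\item We read a path through local averages and rebuild it with hat functions, on a grid fixed in absolute time. Both operations are contractions for the maximum norm, so the Lipschitz and growth bounds are preserved. One formula treats the four coefficients, with no Fourier analysis and no diagonal extraction.
\item For the representation of supersolutions, the inequality \eqref{interp} shows directly that the martingale integrands form a Cauchy sequence.
\end{itemize}
Besides textbook analysis and stochastic calculus, we quote well-posedness of Lipschitz BSDEs \cite{PP90} and the finite dimensional regularity theorem of \cite{PP92}. Both are also used in \cite{CR19}. No theorem of \cite{CR16} or \cite{CR19} enters our proofs.

Two points of \cite{CR19} need care. The definition of the horizontal derivative requires a convention at each end of the path (Remark \ref{R:conv}). Moreover, the path regularity asserted in the Markovian representation theorem can fail (Remark \ref{R:cadlag}); we prove the representation without it.

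Section \ref{S:Markov} deals with the Markovian case. Section \ref{S:Path} contains the main result, Theorems \ref{T:uniq} and \ref{T:exist}, and borrows only notation and terminology from Section \ref{S:Markov}. Stability is proved in Appendix \ref{A:stab}. Appendix \ref{A:Baire} is needed only for coefficients which are discontinuous in time.

\section{The Markovian case}\label{S:Markov}

Given data $\Dc=(b,\sigma,f,h)$, with $b$ valued in $\R^d$, $\sigma$ in $\R^{d\times d}$ and $f,h$ in $\R$, consider
\begin{equation}\label{PDE}
\begin{cases}
\partial_tu+\langle b,Du\rangle+\frac12\mathrm{tr}(\sigma\sigma^\top D^2u)+f(t,x,u,\sigma^\top Du)=0 &\text{on }[0,T[\times\R^d,\\
u(T,\cdot)=h &\text{on }\R^d.
\end{cases}
\end{equation}

\noindent\textbf{(A0)} The data are Borel and there are $C,m>0$ such that, for all values of the arguments,
\begin{align*}
|b(t,x)-b(t,x')|+|\sigma(t,x)-\sigma(t,x')|&\le C|x-x'|,\\
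|f(t,x,y,z)-f(t,x,y',z')|&\le C(|y-y'|+|z-z'|),\\
|b(t,0)|+|\sigma(t,0)|\le C,\qquad |f(t,x,0,0)|+|h(x)|&\le C(1+|x|^m).
\end{align*}

\subsection{Notations}

Let $W$ be a $d$-dimensional Brownian motion with its completed filtration. We write $\Sp^2(t,T)$ for the c\`adl\`ag adapted processes with $\E\sup_s|Y_s|^2<\infty$, and $\Hp^2(t,T)^d$ for the predictable $\R^d$-valued processes with $\E\int_t^T|Z_s|^2ds<\infty$. The nondecreasing predictable elements of $\Sp^2(t,T)$ vanishing at $t$ form $\A^{+,2}(t,T)$. The letter $c$ denotes constants which do not depend on any approximation parameter.

A family of functions on a metric space is called \emph{equicontinuous} if it is so on every compact set. We say that $g_n\to g$ \emph{continuously} if $g_n(p_n)\to g(p)$ whenever $p_n\to p$. For continuous $g_n$, it is classical that
\begin{equation}\label{cc}
g_n\to g\text{ continuously}\iff g_n\to g\text{ pointwise and }(g_n)_n\text{ is equicontinuous}.
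\end{equation}
Both properties amount to uniform convergence on compact sets, and they force $g$ to be continuous.

Under (A0), let $X^{t,x}$ solve $dX_s=b(s,X_s)ds+\sigma(s,X_s)dW_s$ with $X_t=x$. By \cite{PP90}, the BSDE
\[
Y_s=h(X^{t,x}_T)+\int_s^Tf(r,X^{t,x}_r,Y_r,Z_r)\,dr-\int_s^T\langle Z_r,dW_r\rangle
\]
has a unique solution in $\Sp^2(t,T)\times\Hp^2(t,T)^d$. Its initial value $Y_t$ is deterministic and is denoted by $V(t,x)$.

\subsection{Strong-viscosity sub and supersolutions}

A \emph{classical supersolution} is a function in $C^{1,2}([0,T[\times\R^d)\cap C([0,T]\times\R^d)$ satisfying \eqref{PDE} with $\le$ in the first line and $\ge$ in the second. For subsolutions both inequalities are reversed. The following restates Definition 2.8 of \cite{CR19}.

\begin{Definition}\label{D:Markov}
A sequence $\Dc_n=(b_n,\sigma_n,f_n,h_n)$ is an \textbf{admissible approximation} of $\Dc$ if it satisfies \textup{(A0)} with constants independent of $n$, converges pointwise to $\Dc$, and the families $(h_n)_n$ and $(f_n(t,\cdot,\cdot,\cdot))_{n,t}$ are equicontinuous.

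A function $u$ is a \textbf{strong-viscosity supersolution} (resp.\ \textbf{subsolution}) if it is the pointwise limit of classical supersolutions (resp.\ subsolutions) $u_n$ for such data $\Dc_n$, where the $u_n$ have polynomial growth uniformly in $n$ and $(u_n(t,\cdot))_{n,t}$ is equicontinuous.
\end{Definition}

Replacing $(u,f,h)$ by $(-u,-f(\cdot,\cdot,-y,-z),-h)$ exchanges the two notions. We therefore state the representation for supersolutions only.

\begin{Theorem}\label{T:rep}
Let $u$ be a strong-viscosity supersolution. Fix $(t,x)$ and set $X=X^{t,x}$ and $Y_s=u(s,X_s)$. There is a unique pair $(Z,K)$, with $Z\in\Hp^2(t,T)^d$ and $K$ predictable and nondecreasing, $K_t=0$, $\E K_T^2<\infty$, such that a.s.
\begin{equation}\label{rep}
Y_s=Y_T+\int_s^Tf(r,X_r,Y_r,Z_r)\,dr+K_T-K_s-\int_s^T\langle Z_r,dW_r\rangle,\qquad t\le s\le T.
\end{equation}
Moreover, $(Y,K)\in\Sp^2(t,T)\times\A^{+,2}(t,T)$ if and only if $Y$ is right-continuous.
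\end{Theorem}

\begin{Remark}\label{R:cadlag}
Theorem 2.10 of \cite{CR19} asserts that $Y\in\Sp^2(t,T)$, and its proof takes $Y$ to be continuous. This is not automatic. Let all the data vanish, and let $\chi$ be smooth and nonincreasing, equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,\infty[$. The classical supersolutions $\chi(n(t-T/2))$ converge to $1_{[0,T/2]}(t)$, which is not right-continuous.
\end{Remark}

\pf For two such pairs, $\int\langle Z-Z',dW\rangle$ has finite variation, so $Z=Z'$ and then $K=K'$.

For existence, let $t<T$, take $u_n,\Dc_n$ as in Definition \ref{D:Markov}, and let $X^n$ be the diffusion for $\Dc_n$ started at $(t,x)$. Put
\[
Y^n_s=u_n(s,X^n_s),\qquad Z^n_s=(\sigma_n^\top Du_n)(s,X^n_s),\qquad g^n_s=f_n(s,X^n_s,Y^n_s,Z^n_s).
\]
By It\^o's formula there is a continuous nondecreasing $K^n$ with
\begin{equation}\label{repn}
K^n_s=Y^n_t-Y^n_s-\int_t^sg^n_r\,dr+\int_t^s\langle Z^n_r,dW_r\rangle,\qquad t\le s<T.
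\end{equation}
By Lemma \ref{L:SDE}, $\sup_s|X^n_s|$ and $\sup_s|Y^n_s|$ are bounded in every $L^p$, $p<\infty$, and along a subsequence $X^n\to X$ uniformly, a.s. By \eqref{cc}, a.s.\ $Y^n_s\to Y_s$ for all $s$. Hence $Y^n\to Y$ in $L^2(ds\otimes d\PP)$ and $\E\sup_s|Y_s|^2<\infty$.

\step{I}{A priori bound.} Let $\tau$ be a stopping time in $[t,T[$ with $a^2:=\E\int_t^\tau|Z^n|^2ds<\infty$. By (A0) and \eqref{repn}, the variable $B=\int_t^\tau|g^n|ds+K^n_\tau$ has $L^2$ norm at most $c(1+a)$. It\^o's formula for $|Y^n|^2$ gives
\[
a^2\le\E|Y^n_\tau|^2+2\,\E\big[B\sup\nolimits_s|Y^n_s|\big]\le c(1+a).
\]
So $a\le c$. Letting $\tau\uparrow T$, we see that \eqref{repn} extends to $s=T$ and
\begin{equation}\label{apriori}
\E\int_t^T(|Z^n|^2+|g^n|^2)\,ds+\E|K^n_T|^2\le c.
\end{equation}

\step{II}{Convergence of $Z^n$.} Let $\Delta=Y^n-Y^k$, $\beta=Z^n-Z^k$ and $\eps>0$. Apply It\^o's formula to $\psi(\Delta)$, where $\psi'(y)=\arctan(y/\eps)$. Since $|\psi'|\le\pi/2$,
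\[
\E\int_t^T\frac{\eps|\beta|^2}{\eps^2+\Delta^2}\,ds\le\pi\,\E\Big[|\Delta_T-\Delta_t|+\int_t^T|g^n-g^k|\,ds+K^n_T+K^k_T\Big]\le c.
\]
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{interp}
\Big(\E\int_t^T|Z^n-Z^k|\,ds\Big)^2\le c\,\Big(\eps T+\frac1\eps\,\E\int_t^T|Y^n-Y^k|^2ds\Big).
\end{equation}
Thus $Z^n$ converges in $L^1(ds\otimes d\PP)$ to some $Z$. By \eqref{apriori}, $Z\in\Hp^2(t,T)^d$ and $Z^n\to Z$ weakly in that space. By \eqref{cc}, $g^n\to g:=f(\cdot,X,Y,Z)$ in measure, hence in $L^1(ds\otimes d\PP)$ by \eqref{apriori}.

\step{III}{Conclusion.} By Mazur's lemma, suitable convex combinations of $(Z^k)_{k\ge n}$ converge strongly to $Z$ in $\Hp^2(t,T)^d$. Form the same combinations of the identities \eqref{repn}. By Doob's inequality, along a subsequence the right-hand sides converge a.s., for all $s$, to
\[
K_s:=Y_t-Y_s-\int_t^sg_r\,dr+\int_t^s\langle Z_r,dW_r\rangle.
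\]
As a pointwise limit of continuous adapted nondecreasing processes, $K$ is predictable and nondecreasing. Its definition gives \eqref{rep}, $K_T\in L^2$ and the continuity of $Y+K$, from which the last assertion follows.\ep

\begin{Remark}
Step II transposes a device used for PDEs with measure data \cite{BG,BM}: a bounded function of the solution, or of a difference of solutions, is taken as test function. Related convergence results for martingale parts are in \cite{BP,Peng}. For convex combinations and non-c\`adl\`ag limits of supermartingales, see \cite{CS}.
\end{Remark}

The comparison principle does not require Theorem \ref{T:rep}.

\begin{Proposition}[Comparison principle]
If $\check u$ is a strong-viscosity subsolution and $\hat u$ a strong-viscosity supersolution of \eqref{PDE}, then $\check u\le V\le\hat u$.
\end{Proposition}
\pf By \eqref{repn}, Proposition \ref{P:stab}(i) applies to the sequence defining $\hat u$ and gives $V\le\hat u$. The other inequality follows by symmetry.\ep

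\section{The path-dependent case}\label{S:Path}

\subsection{The equation}

Let $E=C([-T,0])$, with the supremum norm $\|\cdot\|$. As in \cite{CR19}, we take $d=1$. Given real-valued data $\Dc=(b,\sigma,F,H)$, consider
\begin{equation}\label{PPDE}
\begin{cases}
\partial_t\Uc+D^H\Uc+bD^V\Uc+\frac12\sigma^2D^{VV}\Uc+F(t,\eta,\Uc,\sigma D^V\Uc)=0&\text{on }[0,T[\times E,\\
\Uc(T,\cdot)=H&\text{on }E.
\end{cases}
\end{equation}

\noindent\textbf{(A1)} The data satisfy (A0), with $\eta\in E$ in place of $x\in\R^d$ and $(F,H)$ in place of $(f,h)$.

\medskip
Admissible approximations are defined by the same substitution. The \emph{window} of a process $X$ is $\X_s=(X_{s+x})_{x\in[-T,0]}$. For $(t,\eta)\in[0,T]\times E$, let $X^{t,\eta}$ solve
\[
dX_s=b(s,\X_s)\,ds+\sigma(s,\X_s)\,dW_s\quad\text{on }[t,T],\qquad \X_t=\eta,
\]
and take it constant before time $t-T$. Let $(Y^{t,\eta},Z^{t,\eta})\in\Sp^2(t,T)\times\Hp^2(t,T)$ be the unique solution of
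\begin{equation}\label{BSDE}
Y_s=H(\X^{t,\eta}_T)+\int_s^TF(r,\X^{t,\eta}_r,Y_r,Z_r)\,dr-\int_s^TZ_r\,dW_r,
\end{equation}
and set $V(t,\eta)=Y^{t,\eta}_t$.

\subsection{Recall on functional derivatives and strict solutions}

The calculus of \cite{CR16} separates the past from the present. One writes $\Uc(t,\eta)=\tilde u(t,\eta,\eta(0))$, where $\tilde u(t,\gamma,a)$ is defined for $\gamma\in E$ and $a\in\R$. Then $\partial_t\Uc$, $D^V\Uc$, $D^{VV}\Uc$ and $D^H\Uc$ are the values at $(t,\eta,\eta(0))$ of $\partial_t\tilde u$, $\partial_a\tilde u$, $\partial_a^2\tilde u$ and
\[
D^H\tilde u(t,\gamma,a)=\lim_{\eps\downarrow0}\frac{\tilde u(t,\gamma,a)-\tilde u(t,\gamma(\cdot-\eps),a)}{\eps}.
\]

\begin{Definition}\label{D:strict}
A \textbf{strict solution} is a continuous $\Uc\colon[0,T]\times E\to\R$ which satisfies \eqref{PPDE} and comes from a function $\tilde u$ with the following properties for $t<T$.
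\begin{itemize}
\item[\textup{(i)}] $\tilde u,\partial_t\tilde u,\partial_a\tilde u,\partial^2_a\tilde u$ exist and are jointly continuous, convergence of $\gamma$ meaning bounded and locally uniform convergence on $[-T,0[$.
\item[\textup{(ii)}] $D^H\tilde u$ exists, and $(t,\eps,a)\mapsto D^H\tilde u(t,\gamma(\cdot-\eps),a)$, $\eps\ge0$, is continuous for each $\gamma$.
\end{itemize}
\end{Definition}

\begin{Remark}\label{R:conv}
We make explicit two conventions which the results of \cite{CR19} also need.

(a) In \cite{CR16} the past ranges over the bounded continuous functions on $[-T,0[$. We require $D^H$ only at pasts having a limit at $0$. At other pasts even $\int\gamma\,dx$ may have no horizontal derivative, so the cylindrical solutions of \cite[Theorem 3.6]{CR19} would not qualify. The solutions built below satisfy (i) on the larger space as well.

(b) The shift $\gamma(\cdot-\eps)$ involves values to the left of $-T$. Condition (ii) is meant for every continuous prolongation of $\gamma$, with the same $D^H\tilde u$. The prolongation is irrelevant for functionals of $\eta|_{[-t,0]}$. If only the constant prolongation were tested, $\eta(-T)$ would be a strict solution for $b=F=0$, $\sigma=1$, $H(\eta)=\eta(-T)$. Since $V(t,\eta)=\eta(-t)$ for these data, the Feynman--Kac formula would be false.
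\end{Remark}

The next lemma is the functional It\^o formula of \cite{Dupire,CF,CR16}, in the form we need.

\begin{Lemma}\label{L:Ito}
Assume \textup{(A1)}. Let $\Uc$ be a strict solution and $X=X^{t,\eta}$. Then $Y_s=\Uc(s,\X_s)$ and $Z_s=(\sigma D^V\Uc)(s,\X_s)$ satisfy $dY_s=-F(s,\X_s,Y_s,Z_s)\,ds+Z_s\,dW_s$ on $[t,T[$.
\end{Lemma}
\pf The continuous function $r\mapsto\tilde u(s,\X_r,a)$ has left derivative $D^H\tilde u(s,\X_r,a)$. This is continuous in $(s,r,a)$ by (ii), because $\X_r$ is a shift of $\X_T$; it is therefore a two-sided derivative. So the adapted random function $g(s,a)=\tilde u(s,\X_s,a)$ is pathwise $C^{1,2}$, with $\partial_sg=\partial_t\tilde u+D^H\tilde u$. It\^o's formula holds for such functions: it is the It\^o--Wentzell formula without martingale part, and the usual proof by Taylor expansion applies unchanged. Apply it to $Y_s=g(s,X_s)$ and use \eqref{PPDE}.\ep

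Strict solutions will come from the following finite dimensional result, which needs no ellipticity. Here $C_b^\infty$ means smooth and bounded together with all derivatives.

\begin{Theorem}[{\cite[Theorem 3.2]{PP92}}]\label{T:PP}
Let $\mu(t,w)\in\R^N$, $\alpha(t,w)\in\R^N$, $g(t,w,y,z)\in\R$ and $k(w)\in\R$ be $C_b^\infty$ functions of $t,y,z\in\R$ and $w\in\R^N$. Let $v(t,w)=Y_t$, where on $[t,T]$
\begin{align*}
d\Xi_s&=\mu(s,\Xi_s)\,ds+\alpha(s,\Xi_s)\,dW_s,& \Xi_t&=w,\\
dY_s&=-g(s,\Xi_s,Y_s,Z_s)\,ds+Z_s\,dW_s,& Y_T&=k(\Xi_T).
\end{align*}
Then $v\in C^{1,2}([0,T]\times\R^N)$, $v(T,\cdot)=k$, and
\[
\partial_tv+\langle\mu,Dv\rangle+\tfrac12\langle\alpha,D^2v\,\alpha\rangle+g(t,w,v,\langle\alpha,Dv\rangle)=0.
\]
\end{Theorem}
In \cite{PP92} the forward coefficients do not depend on time. To obtain the above form, append to the state a clock $\theta$ with $d\theta_s=ds$, and restrict the resulting $C^{1,2}$ function of $(t,\theta,w)$ to $\theta=t$.

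\subsection{Strong-viscosity solutions}

\begin{Definition}[{\cite[Definition 3.9]{CR19}}]\label{D:SV}
A function $\Uc\colon[0,T]\times E\to\R$ is a \textbf{strong-viscosity solution} of \eqref{PPDE} if there are an admissible approximation $(\Dc_n)_n$ of $\Dc$ and strict solutions $\Uc_n$ for $\Dc_n$ such that the $\Uc_n$ have polynomial growth uniformly in $n$, the family $(\Uc_n(t,\cdot))_{n,t}$ is equicontinuous, and $\Uc_n\to\Uc$ pointwise.
\end{Definition}

\begin{Theorem}[Uniqueness]\label{T:uniq}
Under \textup{(A1)}, every strong-viscosity solution $\Uc$ of \eqref{PPDE} equals $V$. Moreover, for each $(t,\eta)$, a.s.\ $Y^{t,\eta}_s=\Uc(s,\X^{t,\eta}_s)$ for all $s\in[t,T]$.
\end{Theorem}
\pf By Lemma \ref{L:Ito}, Proposition \ref{P:stab}(ii) applies to the sequence $(\Uc_n)_n$.\ep

For existence we add the following assumption.

\medskip
\noindent\textbf{(A2)} $H$ is continuous and $(F(t,\cdot,\cdot,\cdot))_t$ is equicontinuous. For fixed $(\eta,y,z)$, each of $b,\sigma,F$ is a pointwise limit of continuous functions of $t$.

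\begin{Theorem}[Existence]\label{T:exist}
Under \textup{(A1)} and \textup{(A2)}, $V$ is a strong-viscosity solution of \eqref{PPDE}.
\end{Theorem}

\begin{Remark}
Assumption (A2) holds whenever $b,\sigma,F,H$ are continuous. This gives Theorem 3.16 of \cite{CR19}, without its requirements that $F$ be independent of $(y,z)$ and that $b,\sigma,F$ depend only on $\eta|_{[-t,0]}$.

In Theorems 3.12 and 3.14 of \cite{CR19}, $H$ is continuous and $(b,\sigma,F)$ is the pointwise limit of a sequence $(b_n,\sigma_n,F_n)$ which is equicontinuous in $(\eta,y,z)$, uniformly in $t$. Its terms are continuous functions of $(t,y,z)$ and of finitely many quantities
\[
\int_{[-t,0]}\varphi(x+t)\,d^-\eta(x)=\varphi(t)\eta(0)-\int_{-t}^0\varphi'(x+t)\eta(x)\,dx,\qquad\varphi\in C^2([0,T]),
\]
so they are continuous in $t$. Hence (A2) holds, and these two theorems are covered too.
\end{Remark}

\noindent\textbf{Proof (of Theorem \ref{T:exist}).}
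\step{I}{Sampling and interpolation.} Fix $n\ge1$ and put $\delta=T/n$, $N=2n+1$. Give $\R^N$ the maximum norm. For $j=-n,\dots,n$, let $p_j(s)=(1-|s/\delta-j|)^+$, and let $\rho_j$ be a smooth probability density supported in $](j+2)\delta,(j+3)\delta[$. Define $\xi(t,\cdot)\colon E\to\R^N$ and $R_t\colon\R^N\to E$ by
\[
\xi_j(t,\eta)=\int_{-T}^\infty\rho_j(t+x)\,\eta(x\wedge0)\,dx,\qquad (R_tw)(x)=\sum_jw_j\,p_j(t+x).
\]
Their dependence on $n$ is not displayed. Both maps are linear of norm at most $1$, and they are jointly continuous in $t\in\R$ and their argument.

For $t\in[0,T]$ and $x\in[-T,0]$, the weights $p_j(t+x)$ sum to $1$. If $p_j(t+x)\ne0$, then $\rho_j(t+\cdot)$ is supported in $[x,x+4\delta]$. So $(R_t\xi(t,\eta))(x)$ is an average of values of $\eta(\cdot\wedge0)$ on that interval, and
\begin{equation}\label{approx}
\|R_t\xi(t,\eta)-\eta\|\le\sup_{|x-x'|\le4T/n}|\eta(x)-\eta(x')|.
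\end{equation}
Furthermore, a sample which is leaving the window is no longer used:
\begin{equation}\label{forget}
\rho_j(t-T)\ne0\quad\Longrightarrow\quad R_sw\text{ does not depend on }w_j\text{ for any }s\ge t-\delta.
\end{equation}
Indeed, in that case $s+x\ge t-\delta-T>(j+1)\delta$ for all $x\ge-T$.

\step{II}{Approximation of the data.} Let $G$ be one of $b,\sigma,F$; variables on which it does not depend are to be ignored. If $G$ is continuous, put $\tilde G_n=G$. Otherwise let $\tilde G_n$ be given by Lemma \ref{L:Baire}. In both cases $\tilde G_n$ is continuous, obeys the same Lipschitz and growth bounds as $G$, and tends to $G$ pointwise, and $(\tilde G_n(t,\cdot))_{n,t}$ is equicontinuous. Extend $\tilde G_n$ to $t\in\R$ by its values at $t=0$ and $t=T$.

Mollify, in all its variables, the bounded continuous function
\[
(t,w,y,z)\longmapsto(-n)\vee\tilde G_n(t,R_tw,y,z)\wedge n.
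\]
Take the radius smaller than $\delta\wedge1$, and so small that the error is at most $1/n$ for $t\in[0,T]$ and $|w|,|y|,|z|\le n$. Call the result $\bar G_n\in C_b^\infty$, and set
\[
G_n(t,\eta,y,z)=\bar G_n(t,\xi(t,\eta),y,z).
\]
Define $\bar H_n(w)$ and $H_n(\eta)$ in the same way, with $t$ frozen at $T$.

We claim that $\Dc_n=(b_n,\sigma_n,F_n,H_n)$ is an admissible approximation of $\Dc$. Contractions, truncation and averaging do not increase Lipschitz constants, and the mollification moves the arguments by at most $1$. So (A1) holds with constants independent of $n$. Next let $(t_n,\eta_n,y_n,z_n)\to(t,\eta,y,z)$. Then $\eta_n':=R_{t_n}\xi(t_n,\eta_n)\to\eta$, by \eqref{approx} and contractivity. For large $n$ the truncation is inactive, and
\[
|G_n(t_n,\eta_n,y_n,z_n)-\tilde G_n(t_n,\eta'_n,y_n,z_n)|\le1/n.
\]
By equicontinuity we may replace $\eta_n'$ with $\eta_n$, up to an error tending to $0$. Thus $G_n-\tilde G_n\to0$ continuously on $[0,T]\times E\times\R^2$. By \eqref{cc}, $G_n\to G$ pointwise and $(G_n(t,\cdot))_{n,t}$ is equicontinuous. The same holds for $H_n$, which proves the claim.

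\step{III}{Strict solutions.} Put $\varphi_j(t)=\int_t^\infty\rho_j(s)\,ds$. Let $v$ be given by Theorem \ref{T:PP} with
\[
\mu=\bar b_n\varphi,\qquad\alpha=\bar\sigma_n\varphi,\qquad g=\bar F_n,\qquad k=\bar H_n,
\]
and define $\Uc_n(t,\eta)=v(t,\xi(t,\eta))$. This function is continuous, bounded by $n(1+T)$, and equal to $H_n$ at $t=T$. With past and present separated,
\[
\xi_j=\int_{-T}^0\rho_j(t+x)\gamma(x)\,dx+\varphi_j(t)\,a.
\]
Hence $\partial_a\xi_j=\varphi_j(t)$ and
\begin{align*}
\partial_t\xi_j&=\int_{-T}^0\rho_j'(t+x)\gamma(x)\,dx-\rho_j(t)\,a,\\
D^H\xi_j&=\rho_j(t)\gamma(0)-\rho_j(t-T)\gamma(-T)-\int_{-T}^0\rho_j'(t+x)\gamma(x)\,dx.
\end{align*}
By the chain rule, $\Uc_n$ has properties (i) and (ii) of Definition \ref{D:strict}, and
\begin{gather*}
D^V\Uc_n=\langle\varphi,Dv\rangle,\qquad D^{VV}\Uc_n=\langle\varphi,D^2v\,\varphi\rangle,\\
\partial_t\Uc_n+D^H\Uc_n=\partial_tv-\eta(-T)\sum_j\rho_j(t-T)\,\partial_{w_j}v.
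\end{gather*}
The last sum vanishes. Indeed, if $\rho_j(t-T)\neq0$, then by \eqref{forget} none of $\mu,\alpha,g,k$ depends on $w_j$ at times $s\ge t$. Changing $w_j$ then only translates the $j$-th coordinate of $\Xi$ and leaves $Y$ unchanged, so $\partial_{w_j}v(t,\cdot)=0$. The equation for $v$ now says that $\Uc_n$ is a strict solution for $\Dc_n$.

\step{IV}{Conclusion.} By Lemma \ref{L:Ito} and Proposition \ref{P:stab}(ii), the $\Uc_n$ have polynomial growth uniformly in $n$, and $\Uc_n\to V$ continuously on $[0,T]\times E$. By \eqref{cc}, they are equicontinuous jointly in $(t,\eta)$. All the requirements of Definition \ref{D:SV} are met.\ep

\appendix
\section*{Appendix}

\section{Stability of forward-backward systems}\label{A:stab}

We use the notation of Section \ref{S:Path}, but let $W$, $Z$ and the paths be $\R^d$-valued. Section \ref{S:Markov} is then the case of data depending on $\eta(0)$ only. The two lemmas are standard estimates; for the second, compare \cite{EPQ}.

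\begin{Lemma}\label{L:SDE}
Let $(\Dc_n)_n$ be an admissible approximation of $\Dc$ and let $(t_n,\eta_n)\to(t,\eta)$. Let $X=X^{t,\eta}$, and let $X^n$ be the forward process for $\Dc_n$ started at $(t_n,\eta_n)$. Then, for $p\ge2$,
\[
\E\sup_{s\le T}|X^n_s|^p\le c_p(1+\|\eta_n\|^p),\qquad\E\sup_{s\le T}|X^n_s-X_s|^2\to0.
\]
\end{Lemma}
\pf Put $\hat\eta_n(s)=\eta_n((-T)\vee(s-t_n)\wedge0)$, and define $\hat\eta$ likewise. Then $\hat\eta_n\to\hat\eta$ uniformly, and
\[
X^n_s=\hat\eta_n(s)+\int_0^{s\vee0}1_{\{r\ge t_n\}}\big(b_n(r,\X^n_r)\,dr+\sigma_n(r,\X^n_r)\,dW_r\big).
\]
The moment bound follows from the Burkholder--Davis--Gundy and Gronwall inequalities. Since $b_n,\sigma_n$ are uniformly Lipschitz, the same inequalities bound $\E\sup_s|X^n_s-X_s|^2$ by
\[
c\sup_s|\hat\eta_n(s)-\hat\eta(s)|^2+c\,\E\int_0^T\big|1_{\{r\ge t_n\}}(b_n,\sigma_n)(r,\X_r)-1_{\{r\ge t\}}(b,\sigma)(r,\X_r)\big|^2dr.
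\]
This tends to $0$ by dominated convergence.\ep

\begin{Lemma}\label{L:est}
Let $\Delta\in\Sp^2(0,T)$ be continuous, with $d\Delta_s=-\alpha_s\,ds+dK_s+\langle\beta_s,dW_s\rangle$ on $[0,T[$. Suppose that $K$ is adapted, continuous and nondecreasing, and that $|\alpha|\le C(|\Delta|+|\beta|)+e$ for a process $e\ge0$. Then, with $c$ depending only on $C$ and $T$,
\[
\sup_{s\le T}\E(\Delta_s^+)^2\le c\,\E\Big[(\Delta_T^+)^2+\int_0^Te_s^2\,ds\Big].
\]
\end{Lemma}
\pf With $\lambda=(C+1)^2$ we have $2\Delta^+\alpha\le\lambda(\Delta^+)^2+1_{\{\Delta>0\}}|\beta|^2+e^2$. It\^o's formula, which is valid for $y\mapsto(y^+)^2$, then shows that
\[
\exp(\lambda s)(\Delta_s^+)^2+\int_0^s\exp(\lambda r)\,e_r^2\,dr
\]
is a local submartingale on $[0,T[$. We may assume $\E\int_0^Te_s^2ds<\infty$. The process is then continuous on $[0,T]$ with integrable supremum, so it is a submartingale on $[0,T]$.\ep

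Call a continuous function $\Uc$ of polynomial growth an \emph{It\^o supersolution} for $\Dc$ if $\Uc(T,\cdot)\ge H$ and, for every $(t,\eta)$, the process $Y_s=\Uc(s,\X^{t,\eta}_s)$ satisfies
\[
dY_s=-F(s,\X^{t,\eta}_s,Y_s,Z_s)\,ds-dK_s+\langle Z_s,dW_s\rangle\qquad\text{on }[t,T[.
\]
Here $Z$ is predictable with locally square integrable paths, and $K$ is adapted, continuous and nondecreasing, with $K_t=0$. No moments of $Z$ or $K$ are required. If $K=0$ and $\Uc(T,\cdot)=H$, call $\Uc$ an \emph{It\^o solution}.

\begin{Proposition}\label{P:stab}
Let $(\Dc_n)_n$ be an admissible approximation of $\Dc$.
\begin{itemize}
\item[\textup{(i)}] If $\Uc_n$ is an It\^o supersolution for $\Dc_n$, then $\liminf_n\Uc_n(t_n,\eta_n)\ge V(t,\eta)$ whenever $(t_n,\eta_n)\to(t,\eta)$.
\item[\textup{(ii)}] If $\Uc_n$ is an It\^o solution for $\Dc_n$, then $\Uc_n\to V$ continuously on $[0,T]\times E$ and $|\Uc_n(t,\eta)|\le c(1+\|\eta\|^m)$. Moreover, $Y^{t,\eta}$ and $V(\cdot,\X^{t,\eta})$ are indistinguishable.
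\end{itemize}
\end{Proposition}
\pf Let $X^n,X$ be as in Lemma \ref{L:SDE} and $(Y,Z)=(Y^{t,\eta},Z^{t,\eta})$. Let $Y^n_s=\Uc_n(s,\X^n_s)$ for $s\ge t_n$, with associated processes $Z^n,K^n$. Before their initial times, extend $Y^n,Y$ by their deterministic initial values and $Z^n,K^n,Z$ by zero. Lemma \ref{L:est} applies to $\Delta=Y-Y^n$ with
\[
e^n_s=\big|1_{\{s\ge t\}}F(s,\X_s,Y_s,Z_s)-1_{\{s\ge t_n\}}F_n(s,\X^n_s,Y_s,Z_s)\big|.
\]
It gives
\begin{equation}\label{stab}
\sup_{s\le T}\E\big((Y_s-Y^n_s)^+\big)^2\le c\,\E\Big[|H(\X_T)-H_n(\X^n_T)|^2+\int_0^T(e^n_s)^2ds\Big].
\end{equation}
By Lemma \ref{L:SDE} and \eqref{cc}, both $H(\X_T)-H_n(\X^n_T)$ and $e^n_s$, for $s\neq t$, tend to $0$ in probability. Put $M_n=1+\sup_s|X^n_s|^{2m}+\sup_s|X_s|^{2m}$, which is bounded in $L^2$. The two squares on the right of \eqref{stab} are at most $cM_n$ and $c(M_n+|Y_s|^2+|Z_s|^2)$. They are therefore uniformly integrable, for $\PP$ and $ds\otimes d\PP$ respectively, and the right-hand side tends to $0$. Taking $s=0$ proves (i).

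In case (ii) the same bound holds for $Y^n-Y$, so $Y^n_s\to Y_s$ in $L^2$ for every $s$. For $s=0$ this says that $\Uc_n\to V$ continuously; in particular $V$ is continuous. Now take $(t_n,\eta_n)=(t,\eta)$ and $s\ge t$. Then $Y^n_s=\Uc_n(s,\X^n_s)\to V(s,\X_s)$ in probability, so the continuous processes $Y$ and $V(\cdot,\X)$ agree. Finally, Lemma \ref{L:est} applied to $\Delta=\pm Y^n$, with $e_s=|F_n(s,\X^n_s,0,0)|$, and the moment bound of Lemma \ref{L:SDE} give the growth estimate.\ep

\section{Coefficients which are discontinuous in time}\label{A:Baire}

\begin{Lemma}\label{L:Baire}
Let $M$ be a separable metric space and $G\colon[0,T]\times M\to\R$. Suppose that $(G(t,\cdot))_t$ is equicontinuous, and that each $G(\cdot,p)$ is bounded and is a pointwise limit of continuous functions. Then $G$ is the pointwise limit of continuous functions $\tilde G_n$ such that every $\tilde G_n(t,\cdot)$ is a convex combination of functions $G(s,\cdot)$, $s\in[0,T]$.
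\end{Lemma}
\pf Let $(p_i)_i$ be dense in $M$, and let $\varrho$ be a metric for the product topology of $\R^\N$. The curve $\Gamma(t)=(G(t,p_i))_i$ is a pointwise limit of continuous curves $\Gamma_n$. Choose $(s_k)_{k\ge1}$ with $(\Gamma(s_k))_k$ dense in the range of $\Gamma$. Define the continuous functions
\[
\tilde G_n(t,p)=\frac{\sum_{k\le n}\lambda^n_k(t)\,G(s_k,p)}{\sum_{k\le n}\lambda^n_k(t)},\qquad\lambda^n_k(t)=\exp\big(-n\varrho(\Gamma_n(t),\Gamma(s_k))\big).
\]
Fix $t$ and $\eps>0$. For large $n$, both $\Gamma_n(t)$ and some $\Gamma(s_k)$ with $k\le n$ lie within $\eps$ of $\Gamma(t)$, so the denominator is at least $\exp(-2n\eps)$. Each index with $\varrho(\Gamma(s_k),\Gamma(t))>4\eps$ has $\lambda^n_k(t)\le\exp(-3n\eps)$. These indices thus carry total relative weight at most $n\exp(-n\eps)$, which tends to $0$. Hence $\tilde G_n(t,p_i)\to G(t,p_i)$ for every $i$. Equicontinuity extends the convergence to all $p\in M$.\ep

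\end{document}
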